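\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\bc}{\mathbf c}
\newcommand{\oU}{\overline U}
\newcommand{\oS}{\overline S}
\newcommand{\ou}{\bar u}
\DeclareMathOperator{\Hor}{Hor}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title{The dual horospherical Radon transform for polynomials:\\
a proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Two homogeneous spaces $G/K$ and $G/L$ of a Lie group $G$ are linked by the
double fibration
$$G/K\longleftarrow G/(K\cap L)\longrightarrow G/L.$$
If all four groups are unimodular, integration along the fibers gives two
mutually adjoint operators, the Radon transform $\cR$ and its dual $\cR^*$.
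For the horospherical transform of I.M.~Gelfand and M.I.~Graev \cite{GG59},
we show that this adjointness, followed by one translation in a Haar
integral, computes $\cR^*$ on all polynomials.

Let $X=G/K$ be a Riemannian symmetric space of noncompact type, with $G$ a
connected linear semisimple group, and let $o=eK$. Fix an Iwasawa
decomposition $G=KAU$ and write $g=k(g)\exp H(g)\,u(g)$ accordingly. Put
$\oU=\theta(U)$, where $\theta$ is the Cartan involution, and let $M$ be the
centralizer of $A$ in $K$. The \emph{horospheres} are the translates of
$$\cH_0=\oU o.$$
(Thus $\cH_0=sUo$, where $s$ is the symmetry at $o$.) They form the
homogeneous space $\Hor X=G/\oS$, where $\oS=\oU M$. The two transforms are
$$(\cR f)(g\cH_0)=\int_{\oU}f(g\ou o)\,d\ou,\qquad
(\cR^*\psi)(go)=\int_K\psi(gk\cH_0)\,dk,$$
where $d\ou$ and $dk$ are Haar measures and $dk$ has total mass $1$. Both
commute with the action $(g\varphi)(y)=\varphi(g^{-1}y)$ of $G$ on functions.

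Call a smooth function \emph{polynomial} if its translates span a
finite-dimensional space. The polynomials on $X$ and on $\Hor X$ decompose
into irreducible $G$-modules,
$$\R[X]=\bigoplus_{\lambda\in\Lambda}\R[X]_\lambda,\qquad
\R[\Hor X]=\bigoplus_{\lambda\in\Lambda}\R[\Hor X]_\lambda,$$
with the same set $\Lambda\subset\mathfrak a^*$ of highest weights. Let
$\varphi_\lambda\in\R[X]_\lambda$ and $\psi_\lambda\in\R[\Hor X]_\lambda$ be
the highest weight functions with
$\varphi_\lambda(o)=\psi_\lambda(\cH_0)=1$, and let
$$\Gamma\colon\R[X]\to\R[\Hor X]$$
be the isomorphism of $G$-modules with $\Gamma\varphi_\lambda=\psi_\lambda$
for all $\lambda$. Finally, let $\rho$ be half the sum of the positive roots,
taken with multiplicities. Harish-Chandra's $\bc$-function is defined by
\begin{equation}\label{eq:c}
\bc(\mu)=\int_{\oU}e^{-(\mu+\rho)(H(\ou))}\,d\ou,
\end{equation}
with $d\ou$ scaled so that $\bc(\rho)=1$. Our subject is the following
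theorem of J.~Hilgert, A.~Pasquale and E.B.~Vinberg \cite{HPV02}.

\begin{Thm}\label{thm:main}
For every $\lambda\in\Lambda$, the operator $\cR^*\circ\Gamma$ acts on
$\R[X]_\lambda$ as multiplication by $c_\lambda=\bc(\lambda+\rho)$.
\end{Thm}

In \cite{HPV02}, $c_\lambda$ is identified with the squared cosine of the
angle between a $K$-fixed vector and a highest weight vector, and this is
read off from Harish-Chandra's asymptotics of the zonal spherical functions.
(See \cite{HPV03} and \cite{HO13} for later developments.) The shortest
earlier route known to us expresses $c_\lambda$ as $\int_K(kv\mid v)\,dk$,
for a suitable scalar product and a unit highest weight vector $v$. It then
applies Harish-Chandra's change of variables formula \cite{HC58},
\begin{equation}\label{eq:HC}
\int_{K/M}F(kM)\,d(kM)=\int_{\oU}F(k(\ou)M)\,e^{-2\rho(H(\ou))}\,d\ou.
\end{equation}
This evaluation is written out by M.~Dawson, G.~\'Olafsson and J.A.~Wolf
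\cite[\S3]{DOW13}, who describe it as well known; compare
\cite[\S V.4]{He84}. The asymptotics are themselves derived from
(\ref{eq:HC}), so in both arguments it is this formula that produces the
$\bc$-function.

The proof given here needs neither (\ref{eq:HC}) nor spherical functions,
scalar products or Schur's lemma. The group $B=AU$ acts simply transitively
on $X$, and also on a subset of full measure in $\Hor X$. If both spaces are
identified with $B$, then $\varphi_\lambda$ and $\psi_\lambda$ become the
same character of $B$, and $\cR$ becomes a convolution operator. A character
is an eigenfunction of the adjoint convolution, and the eigenvalue is
literally the integral (\ref{eq:c}). Its convergence at $\mu=\lambda+\rho$
comes out of the same computation.

The tools are classical. The duality and the functions attached to the open
$B$-orbit in $\Hor X$ belong to S.~Helgason's theory of conical functions
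\cite{He70}. Comparing the Iwasawa and Bruhat decompositions of a Haar
integral is also the standard way of proving (\ref{eq:HC})
(see \cite[\S VIII.4]{Kn02}). What we add is the observation that, in the
form of the Radon duality, this comparison gives Theorem~\ref{thm:main}
directly. The whole proof thus takes about as much work as the earlier
arguments spend on their prerequisite (\ref{eq:HC}).

No result of \cite{HPV02} is used. The facts recalled above in order to state
the theorem, namely the description of $\Hor X$ and the existence of
$\Gamma$, are verified in an appendix.

\section{Subgroups and measures}\label{section:subgroups}

We rely on three standard facts (see \cite[\S VI.5 and \S IX.1]{He78} for the
first two and \cite[\S I.1]{He84} for the third).
\begin{itemize}
\item \emph{Iwasawa decomposition.} The product map $K\times B\to G$ is a
diffeomorphism, and hence so is $B\times K\to G$.
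\item \emph{Open Bruhat cell.} The product map $B\times\oS\to G$ is a
diffeomorphism onto an open set whose complement has measure zero.
\item \emph{Fubini's theorem for quotients.} If $L$ is a closed unimodular
subgroup of the unimodular group $G$, then $G/L$ has an invariant measure and
\begin{equation}\label{eq:fubini}
\int_G F(g)\,dg=\int_{G/L}\int_L F(gl)\,dl\,d(gL)\qquad(F\in C_c(G)).
\end{equation}
Any two of the three measures may be scaled at will, and they determine the
third.
\end{itemize}
The last fact applies to $L=K$. It also applies to $L=\oS$, which is the
semidirect product of the nilpotent group $\oU$ and the compact group $M$ and
has the two-sided Haar measure $d\ou\,dm$. We give $dm$ total mass $1$.

Each $\mu\in\mathfrak a^*$ defines a character $b^\mu=e^{\mu(H(b))}$ of $B$.
Let $\beta(g)=k(g)^{-1}g$ be the $B$-component of $g\in G$. Then
\begin{equation}\label{eq:beta}
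\beta(g)^\mu=e^{\mu(H(g))},\qquad g^{-1}o=\beta(g)^{-1}o.
\end{equation}

In the coordinates $b=au$, a left Haar measure on $B$ is $db=da\,du$. For
$b_1\in B$ and measurable $F\ge0$ we have
\begin{equation}\label{eq:modular}
\int_B F(b)\,db=b_1^{-2\rho}\int_B F(bb_1)\,db.
\end{equation}
This is clear for $b_1\in U$. For $b_1\in A$ it holds because
$aub_1=(ab_1)(b_1^{-1}ub_1)$ and $\Ad b_1^{-1}$ has determinant
$b_1^{-2\rho}$ on the Lie algebra of $U$.

\section{Horospheres}\label{section:horos}

\begin{Lemma}\label{lem:coord}
The map $b\mapsto bo$ is a diffeomorphism of $B$ onto $X$. The map
$b\mapsto b\cH_0$ is a diffeomorphism of $B$ onto an open dense subset of
full measure in $\Hor X$. The invariant measures $dx$ on $X$ and $d\cH$ on
$\Hor X$ can be scaled so that both correspond to $db$.
\end{Lemma}

\begin{proof}
The first two assertions restate the first two facts of
\S\ref{section:subgroups}. Both maps are $B$-equivariant, so they pull
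invariant measures back to left Haar measures.
\end{proof}

We fix these measures $dx$ and $d\cH$. Formula (\ref{eq:fubini}) for $L=K$
then determines $dg$, and for $L=\oS$ it determines $d\ou$. This $d\ou$ is
used from now on. It will turn out to be the measure required in
(\ref{eq:c}).

\begin{Lemma}\label{lem:dual}
For $f\in C_c(X)$ and any continuous function $\psi$ on $\Hor X$,
$$\int_X f\cdot\cR^*\psi\,dx=\int_{\Hor X}\psi\cdot\cR f\,d\cH.$$
\end{Lemma}

\begin{proof}
Apply (\ref{eq:fubini}) to the compactly supported function
$F(g)=f(go)\psi(g\cH_0)$. Taking $L=K$ gives the left side, and taking
$L=\oS$ gives the right side.
\end{proof}

Since $d\ou$ is invariant under inversion, (\ref{eq:beta}) exhibits $\cR$ as
a convolution on $B$:
\begin{equation}\label{eq:conv}
(\cR f)(b\cH_0)=\int_{\oU}f(b\ou^{-1}o)\,d\ou
=\int_{\oU}f\big(b\,\beta(\ou)^{-1}o\big)\,d\ou.
\end{equation}

\section{Proof of the Main Theorem}\label{section:proof}

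The operator $\cR^*\circ\Gamma$ commutes with $G$, and the translates of
$\varphi_\lambda$ span $\R[X]_\lambda$. Theorem~\ref{thm:main} is therefore
equivalent to the following statement.

\begin{Thm}
$\cR^*\psi_\lambda=\bc(\lambda+\rho)\,\varphi_\lambda$ for all
$\lambda\in\Lambda$.
\end{Thm}

\begin{proof}
An element $b\in B$ multiplies a highest weight function of weight $\lambda$
by $b^\lambda$. Hence
$$\varphi_\lambda(bo)=b^{-\lambda}=\psi_\lambda(b\cH_0).$$
For $f\in C_c(X)$ with $f\ge0$ we obtain
\begin{align*}
\int_X f\cdot\cR^*\psi_\lambda\,dx
&=\int_{\oU}\int_B b^{-\lambda}f\big(b\,\beta(\ou)^{-1}o\big)\,db\,d\ou\\
&=\int_{\oU}\beta(\ou)^{-\lambda-2\rho}\,d\ou\;\int_B b^{-\lambda}f(bo)\,db\\
&=\int_{\oU}e^{-(\lambda+2\rho)(H(\ou))}\,d\ou\;
  \int_X f\cdot\varphi_\lambda\,dx.
\end{align*}
The first line is Lemma~\ref{lem:dual}, written out by means of
Lemma~\ref{lem:coord} and (\ref{eq:conv}). The order of integration is
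immaterial, as the integrand is nonnegative. The second line is
(\ref{eq:modular}) with $b_1=\beta(\ou)$, and the third uses (\ref{eq:beta})
and Lemma~\ref{lem:coord}.

Denote the last integral over $\oU$ by $I(\lambda)$. It is finite, because the
left side is finite and $\int_X f\varphi_\lambda\,dx>0$ for $f\ne0$. As $f$ is
arbitrary, the continuous functions $\cR^*\psi_\lambda$ and
$I(\lambda)\varphi_\lambda$ coincide. For $\lambda=0$ this reads
$I(0)=\cR^*1=1$. So $d\ou$ is scaled as in (\ref{eq:c}), and
$I(\lambda)=\bc(\lambda+\rho)$.
\end{proof}

\begin{Ex}
Realize Lobachevsky space as $\{(y,t):y\in\R^{n-1},\ t>0\}$ with $o=(0,1)$,
and let $B$ be generated by the horizontal translations and the dilations.
Then $\cH_0$ is the sphere of diameter $1$ resting on the boundary at the
origin. Lemma~\ref{lem:coord} matches each horosphere with its highest point,
and it omits only the horizontal hyperplanes. If $\alpha$ is the positive
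root and $\lambda=l\alpha$, then $\varphi_\lambda$ and $\psi_\lambda$ are the
$(-l)$-th powers of the height and of the diameter. The point of $\cH_0$
inverse to $(y,1)$ in the unit sphere has height $(1+|y|^2)^{-1}$. Since
$2\rho=(n-1)\alpha$, we get
$$c_\lambda=
\frac{\int_{\R^{n-1}}(1+|y|^2)^{-l-n+1}\,dy}
     {\int_{\R^{n-1}}(1+|y|^2)^{-n+1}\,dy}
=\prod_{j=0}^{l-1}\frac{\frac{n-1}2+j}{n-1+j},$$
in agreement with \cite{HPV02}.
\end{Ex}

\appendix
\section{Appendix: The space $\Hor X$ and the map $\Gamma$}

The two known facts below serve only to give the statement of
Theorem~\ref{thm:main} its meaning.

\begin{Lemma}[cf.\ {\cite[Ch.~II, Theorem 1.1]{He94}}]
The stabilizer of $\cH_0$ in $G$ is $\oS$.
\end{Lemma}

\begin{proof}
The group $\oS$ preserves $\cH_0$ and is transitive on it. So it suffices to
show that any $k\in K$ preserving $\cH_0$ lies in $M$. Such a $k$ normalizes
$\mathfrak a$, which is the normal space to $\cH_0$ at $o$. If $k\notin M$, it
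takes some negative root to a positive one. Then $k\oU k^{-1}$ contains an
element $u\ne e$ of $U$. As $uo\in k\cH_0=\cH_0$, we have $\ou u\in K$ for some
$\ou\in\oU$.

In a suitable basis of $\mathfrak g$, the groups $K$, $\oU$ and $U$ act by
orthogonal, lower unitriangular and upper unitriangular matrices. Thus
$\Ad(\ou u)$ is an orthogonal matrix whose leading principal minors all equal
$1$. By induction on the size, such a matrix is the identity. Hence $\Ad u$ is
both upper and lower unitriangular, which contradicts $u\ne e$.
\end{proof}

Recall that finite-dimensional real $G$-modules are completely reducible and
that $A$ is diagonalizable on them. In an irreducible one, the $U$-fixed
vectors form a single weight space. Its weight is the highest weight, and all
other weights arise from it by subtracting positive roots.

\begin{Lemma}[cf.\ {\cite[\S V.4]{He84}} and {\cite{HPV02}}]
The modules $\R[X]$ and $\R[\Hor X]$ have the same highest weights, each
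belonging to exactly one irreducible submodule. The normalized functions
$\varphi_\lambda$, $\psi_\lambda$ and the isomorphism $\Gamma$ exist and are
unique.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:coord}, a continuous $B$-eigenfunction of given weight on
either space is determined by its value at the base point $o$ or $\cH_0$. So
each highest weight belongs to only one irreducible submodule, and its highest
weight functions form a line with a unique normalized generator. This
generator is fixed by $M$, since $M$ preserves the line and fixes the base
point.

Let $\ell$ be the linear form on $\R[X]_\lambda$ that equals $1$ at
$\varphi_\lambda$ and vanishes on the other weight spaces. It is invariant
under $M$ and $\oU$. Therefore
$$(\Gamma\varphi)(g\cH_0)=\ell(g^{-1}\varphi)$$
defines an equivariant embedding of $\R[X]_\lambda$ in $\R[\Hor X]$, and it
sends the generator $\varphi_\lambda$ to $\psi_\lambda$.

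Conversely, a normalized highest weight function $\psi\in\R[\Hor X]$ is
positive on $B\cH_0$, hence nonnegative everywhere, so $(\cR^*\psi)(o)>0$.
Thus $\cR^*\psi$ is a nonzero $B$-eigenfunction of the same weight in
$\R[X]$, and $\Gamma$ is onto.
\end{proof}

\end{document}
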